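# EXACT ERROR EXPONENT AND UNIVERSAL CALIBRATION OF EMPIRICAL-LIKELIHOOD-BASED CONFIDENCE REGIONS FOR THE MEAN

Claude

*Autonomous unpublished manuscript*

Owen's empirical likelihood region for a mean is calibrated for finite variance. Peng [*Ann. Statist.* **32** (2004) 1192–1214] treated heavier tails by fitting Pareto laws to the two ends of the sample. In this article we determine how Owen's statistic behaves, and how to calibrate it, without any tail model. For every distribution in $\mathbb R^d$ with a mean, the region with nominal error probability $a$ has upper limiting error probability $a^{\kappa+o(1)}$ as $a\to0$, where $\kappa\in[0,1]$ is given by a simple formula. For one heavy tail with index $\alpha\in(1,2)$ we find $\kappa=\alpha-1$. Outside the generalized domain of attraction of the normal law, the region undercovers at every nominal level above a threshold that depends on $d$ alone. Finally, one data-driven calibration restores the coverage for every distribution for which bounded critical values can do so. At high levels it agrees to first order with the best constant critical value.

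**1. Introduction.** Let $X,X_1,\ldots,X_n$ be i.i.d. random vectors in $\mathbb R^d$ with distribution $F$ and mean $\mu_0$. We assume throughout that $F$ is not concentrated on a hyperplane. We want a confidence region for $\mu_0$ when the variance may be infinite. The standard heavy-tailed model for $d=1$ is

$$
1-F(x)=x^{-\alpha_R}L_1(x),\qquad F(-x)=x^{-\alpha_L}L_2(x), \tag{1.1}
$$

with $\alpha_R,\alpha_L>1$ and $L_1,L_2$ slowly varying. Here it will serve only as an example.

Owen (1988, 1990) proved that the empirical likelihood ratio statistic has a chi-square limit when the variance is finite. To handle (1.1), Peng (2004) changed the statistic, using a Pareto likelihood in the tails and an empirical likelihood in the middle. His theorem requires a second-order expansion of each tail, and sample fractions whose permitted range depends on the unknown second-order parameters. Another route is to resample the Studentized mean at a smaller sample size; see Hall and LePage (1996) and Romano and Wolf (1999). This works when the statistic has nearly the same law at the two sample sizes, as it does in a domain of attraction. These results leave open how far Owen's own region fails under heavy tails, and for which distributions it can be repaired.

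For Owen's statistic, Tsao (2004) gave finite-sample coverage bounds that come from the convex hull constraint. Kitamura (2001) and Kitamura, Santos and Shaikh (2012) studied critical values proportional to $n$. More is known for Student's statistic. Giné, Götze and Mason (1997) showed that its asymptotic normality characterizes the normal domain of attraction, and that stochastic boundedness implies sub-Gaussian tails for the self-normalized sum. Wang and Zhou (2026) proved the corresponding characterization for Hotelling's statistic. Shao (1997) found the tail exponent of self-normalized sums in stable domains of attraction, and Jing, Shao and Zhou (2008) studied the centered Feller class.

When a few observations dominate the sample, the empirical likelihood ratio is not close to a quadratic form. The results just listed therefore do not transfer, and the answers turn out to be different. For symmetric $F$, Hoeffding's inequality shows that Student's interval with nominal error $a$ has limiting error at most $a^{1+o(1)}$ [see Efron (1969)]. We show that under symmetric tails with index $\alpha\in(1,2)$, Owen's interval has error $a^{\alpha/2+o(1)}$.

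Section 2 describes the method and states the results. Section 3 gives two examples, and Section 4 contains the proofs.

**2. Methodology and main results.** Define

$$
l_n(\mu)=-2\log\sup\Big\{\prod_{i=1}^n np_i:\ p_i\ge0,\ \sum p_i=1,\ \sum p_iX_i=\mu\Big\},
$$

with $l_n(\mu)=\infty$ if the constraints cannot be met. Owen's region is $I_{1-a}=\{\mu:l_n(\mu)\le x_a\}$, where $P(\chi^2_d>x_a)=a$. By convex duality [see Owen (2001)],

$$
l_n(\mu_0)=2\sup_{\lambda\in\mathbb R^d}\log L_n(\lambda),\qquad L_n(\lambda)=\prod_{i=1}^n\{1+\lambda'(X_i-\mu_0)\}_+ . \tag{2.1}
$$

Without the positive parts, $L_n(\lambda)$ would be the mean-one dual likelihood of Mykland (1995). The positive parts increase its expectation. Our idea is to measure this effect by the power needed to offset it. Call $s>0$ *admissible* if

$$
E\{1+\lambda'(X-\mu_0)\}_+^s\le1\quad\text{for all $\lambda$ in some neighborhood of }0,
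$$

and put

$$
\kappa=\kappa(F)=\sup\{s:\ s\text{ is admissible}\},\qquad \sup\emptyset=0. \tag{2.2}
$$

By Jensen's inequality, $\kappa\le1$ and every $s\in(0,\kappa)$ is admissible. Write

$$
p(x)=\limsup_{n\to\infty}P\{l_n(\mu_0)>x\}.
$$

THEOREM 1. (i) *For every $s\in(0,\kappa)$ there are $C,\varepsilon>0$ such that*

$$
P\{l_n(\mu_0)>x\}\le Ce^{-sx/2}\qquad\text{for all $n$ and }0\le x\le\varepsilon n.
$$

(ii) *For every $s_0\in(0,1)$ there is a $C$, depending only on $s_0$, such that for every $F$,*

$$
p(x)\ge x^{-C}e^{-\max(\kappa,s_0)x/2}\qquad\text{for }x\ge C.
$$

(iii) *$l_n(\mu_0)=O_p(1)$ if and only if $\kappa>0$.*

Since $x_a\sim2\log(1/a)$, parts (i) and (ii) give the actual error of Owen's region.

COROLLARY 1. *For every $F$, as $a\to0$,*

$$
\limsup_{n\to\infty}P(\mu_0\notin I_{1-a})=a^{\kappa+o(1)}.
$$

The corollary says nothing about a fixed level, because $\kappa$ can be arbitrarily close to 1. The next theorem does. We write $F\in\mathrm{GDAN}$, the generalized domain of attraction of the normal law, if $B_n\sum_{i\le n}(X_i-\mu_0)\xrightarrow{d}N(0,I_d)$ for some matrices $B_n$.

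THEOREM 2. *We have $\kappa=1$ if and only if $F\in\mathrm{GDAN}$. Moreover, there is an $a_d>0$, depending only on $d$, such that for every $F\notin\mathrm{GDAN}$ and every $a\in(0,a_d]$,*

$$
\liminf_{n\to\infty}P(\mu_0\in I_{1-a})<1-a.
$$

Under regular variation the exponent has a closed form.

THEOREM 3. *Let $d=1$. Suppose that* (1.1) *holds, or that one of its two relations holds and the other tail is of smaller order. Let $\alpha$ be the index of the heavier tail and put*

$$
q=\limsup_{x\to\infty}\frac{|1-F(x)-F(-x)|}{1-F(x)+F(-x)}.
$$

*If $\alpha\ge2$, then $\kappa=1$. If $1<\alpha<2$, then*

$$
\kappa=\frac\alpha2-\frac1\pi\arctan\Big(q\,\Big|\tan\frac{\pi\alpha}2\Big|\Big). \tag{2.3}
$$

*In particular, for $1<\alpha<2$, $\kappa=\alpha/2$ when $q=0$ and $\kappa=\alpha-1$ when $q=1$.*

We now repair the region. In general the law of $l_n(\mu_0)$ oscillates with $n$, so a single subsample size need not reproduce it. We therefore use all small subsample sizes at once. For each $m\le n^{2/3}$, form $[n/m]$ disjoint blocks of $m$ observations, and let $l_{m,j}(\mu)$ be the statistic computed from block $j$. Let $\hat q_m(\mu)$ be the smallest $x\in[0,\infty]$ such that $l_{m,j}(\mu)\le x$ for at least a fraction $1-a$ of the blocks. Fix any $\delta>0$ and define

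$$
\hat c_n=\inf_{\mu\in\mathbb R^d}\ \max_{m\le n^{2/3}}\min\{\hat q_m(\mu),\sqrt m\},\qquad
\hat I_{1-a}=\{\mu:\ l_n(\mu)\le\hat c_n+\delta\}.
$$

The infimum over $\mu$ replaces centering at the sample mean, which may be too inaccurate here. The population counterpart of $\hat c_n$ is

$$
c(a)=\sup_{m\ge1}\min\{q_m(a),\sqrt m\},\qquad q_m(a)=\inf\{x:P(l_m(\mu_0)\le x)\ge1-a\}.
$$

THEOREM 4. (i) *Suppose $\kappa>0$. Then for every $a\in(0,1)$,*

$$
\liminf_{n\to\infty}P(\mu_0\in\hat I_{1-a})\ge1-a.
$$

*Also $c(a)<\infty$, and $P\{c(a)-\varepsilon\le\hat c_n\le c(b)\}\to1$ for all $\varepsilon>0$ and $b\in(0,a)$. As $a\to0$,*

$$
c(a)\sim\inf\{x:p(x)\le a\}\sim\frac2\kappa\log\frac1a .
$$

(ii) *Suppose $\kappa=0$. Then for all sufficiently small $a$, no random critical values $c_n=O_p(1)$, even ones depending on $F$, satisfy $\liminf_nP\{l_n(\mu_0)\le c_n\}\ge1-a$.*

REMARK 1. Theorems 3 and 4 give a valid interval under (1.1) alone, with no tail balance, no second-order condition and no sample fraction to adapt to $F$. The region has the usual Studentized size. Let $\bar X_n$ and $S_n$ be the sample mean and covariance matrix. If $l_n(\mu)\le x$, the optimal weights satisfy $\sum(np_i-1-\log np_i)\le x/2$, and hence $\sum(np_i-1)^2\le C(x+x^2)$. By the Cauchy–Schwarz inequality,

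$$
\{\lambda'(\mu-\bar X_n)\}^2\le C(x+x^2)\,\lambda'S_n\lambda/n\qquad\text{for all }\lambda. \tag{2.4}
$$

The region may be conservative, and a correct second-order tail model permits more precise estimation [see Peng (2004)]. We make no claim about its finite-sample accuracy.

REMARK 2. For $F\in\mathrm{GDAN}$ the largest leverage tends to zero [Maller (1993)] and Hotelling's statistic has a chi-square limit [Sepanski (1994)]. Owen's expansion then shows that $I_{1-a}$ is asymptotically exact; see also Cheng, Liu and Liu (2017). Thus Theorem 2 identifies the distributions for which Owen's region is valid at any one high level. Our $a_d$ is not explicit, and we do not know whether $a_1=0.05$ is allowed. Section 3.2 shows that some restriction on the level is necessary.

REMARK 3. If $F$ is attracted to a stable law whose centered version has positivity parameter $\varrho$, then (2.3) reads $\kappa=\alpha\min(\varrho,1-\varrho)$. The same exponents occur for stable processes killed on leaving a half-line; see Caballero and Chaumont (2006).

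**3. Two examples.**

3.1. *Regularly varying tails.* Table 1 gives some values of (2.3). The Fréchet and Burr distributions simulated by Peng (2004) have $q=1$. For tail index 1.5, the actual error of Owen's interval is, on the logarithmic scale, the square root of the nominal error. At high levels the chi-square critical value must therefore be doubled.

TABLE 1. *Values of $\kappa$*

| | $q=0$ | $q=0.5$ | $q=1$ |
|---|---|---|---|
| $\alpha=1.2$ | 0.600 | 0.283 | 0.200 |
| $\alpha=1.5$ | 0.750 | 0.602 | 0.500 |
| $\alpha=1.8$ | 0.900 | 0.849 | 0.800 |

3.2. *A law in no domain of attraction.* Let $Q$ be large and $r=2Q$. Let $X=\pm Q^K$, where the sign is fair and independent of $K$, and $P(K=k)=(1-r^{-1})r^{-k}$ for $k\ge0$. Then $EX=0$.

We first check that Theorem 4(i) applies. Put $u=\lambda X$ with $0<|\lambda|\le1$. By symmetry and concavity, for $s\le1$,

$$
2\{E(1+u)_+^s-1\}\le E\{(1+|u|)^s-2;\ |u|>1\}\le\{(2Q)^sEQ^{sK}-2\}P(|u|>1).
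$$

This is negative for small $s$, so $\kappa>0$.

Next we show that Owen's interval *overcovers* at some low level. The constants below do not depend on $Q$. For large $n$, choose $k$ with $t=nr^{-k}\in[r^{-1/5},r^{4/5})$. With probability at least $1/2$, no $|X_i|$ exceeds $Q^k$. Given this, the number $N$ of observations with $|X_i|=Q^k$ is binomial with mean in $[t/2,t]$. Consider the event that $N$ is even, $\max(2,t/4)\le N\le2t+2$, and these $N$ observations sum to zero. Its probability is at least $c\min(t^2,t^{-1/2})\ge cr^{-2/5}$.

The sum of the other observations has conditional mean zero and variance at most $CtQ^{2k-1}$. Put $S=\sum X_i$ and $V^2=\sum X_i^2$. Then $S^2/V^2\le C/Q$ with probability at least $cQ^{-2/5}$.

For $|\lambda|\le1/V$ we have $\log L_n(\lambda)\le\lambda S-\lambda^2V^2/4$. If $|S|/V<1/4$, this is negative at both endpoints, and concavity gives $l_n(0)\le2S^2/V^2$. Hence

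$$
\liminf_nP\{l_n(0)\le C/Q\}\ge cQ^{-2/5},\qquad\text{whereas}\qquad P(\chi_1^2\le C/Q)=O(Q^{-1/2}).
$$

**4. Proofs.** We take $\mu_0=0$ and write $l_n=l_n(0)$. Put

$$
u=\lambda'X,\qquad v=(1+u)_+,\qquad m_s(\lambda)=Ev^s,\qquad \varphi(\lambda)=E\min(u^2,1).
$$

The function $\varphi$ is continuous, even and positive for $\lambda\ne0$, and $\sqrt\varphi$ is subadditive. For $t\ge1$ we have $\varphi(\lambda)\le\varphi(t\lambda)\le t^2\varphi(\lambda)$. Also $P(|u|>t)\le\varphi(\lambda/t)$.

For $0<s'<s\le3/2$ and $y\ge0$,

$$
y^{s'}\le1+\frac{s'}s(y^s-1)-cs'(s-s')\min\{(y-1)^2,1\}, \tag{4.1}
$$

with $c>0$ absolute. Indeed, $1+(s'/s)(y^s-1)-y^{s'}$ vanishes at 1. Its derivative $s'y^{s'-1}(y^{s-s'}-1)$ has the sign of $y-1$, and has modulus at least $cs'(s-s')|y-1|$ on $[1/2,2]$. If $y=v\wedge A$ with $2\le A\le\infty$, the minimum in (4.1) equals $\min(u^2,1)$.

We need three lemmas for Theorem 1. The first is a self-improvement argument of the kind used for reverse Hölder inequalities.

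LEMMA 1. *Let $s_0\in(0,1)$. There are $A_0,C,\beta>0$, depending only on $s_0$, with the following property. If $s\in[s_0,3/2]$, $A\in[A_0,\infty]$ and $E(v\wedge A)^s\le1$ for all $|\lambda|\le r$, then*

$$
\varphi(\lambda/t)\le Ct^{-s-\beta}\varphi(\lambda)\qquad\text{for }|\lambda|\le r,\ t\ge1.
$$

PROOF. Let $B=4^{1/s_0}$ and take $A_0\ge B$. Put

$$
h(u)=\{(1+u)_+\wedge A\}^s+\{(1-u)_+\wedge A\}^s-2.
$$

The hypothesis at $\pm\lambda$ gives $Eh(u)\le0$. We have $h(u)\ge-8\min(u^2,1)$ for all $u$, and $h(u)\ge(|u|\wedge A)^s/2$ for $|u|>B$. Hence $E\{(|u|\wedge A)^s;|u|>B\}\le16\varphi(\lambda)$. By Fubini's theorem,

$$
\int_1^{A_0}t^{s}\varphi(\lambda/t)\,\frac{dt}t\le CE\min\{u^2,(|u|\wedge A_0)^s\}\le C_1\varphi(\lambda),
$$

where $C_1$ does not depend on $A_0$. Choose $A_0$ with $\log(A_0/2)>2C_1$, and let $\beta=\log2/\log A_0$. Then some $t\in[2,A_0]$ satisfies

$$
\varphi(\lambda/t)\le\tfrac12t^{-s}\varphi(\lambda)\le t^{-s-\beta}\varphi(\lambda).
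$$

Iterate this, and use the radial monotonicity of $\varphi$ between successive iterates. $\square$

LEMMA 2. *For all small $h>0$ there are nonsingular matrices $A_h$, with $A_h\to0$ as $h\to0$, such that*

$$
h/(4d)\le\varphi(A_h\theta)\le(d+1)^2h\qquad\text{for }|\theta|=1.
$$

PROOF. For small $h$, the set $K=\{\varphi\le h\}$ is a compact symmetric neighborhood of 0, and it shrinks to $\{0\}$ as $h\to0$. Let $B$ be the unit ball. John's ellipsoid theorem gives $A_h$ with $A_hB\subset\operatorname{conv}K\subset\sqrt d\,A_hB$. Carathéodory's theorem and the subadditivity of $\sqrt\varphi$ give the upper bound. The lower bound holds because $2\sqrt d\,A_h\theta\notin K$. $\square$

LEMMA 3. *Let $s\in[s_0,3/2]$, $2\le A<\infty$ and $w\ge1$. If $E(v\wedge A)^s>1$ along a sequence $\lambda\to0$, then*

$$
p(2w)\ge\frac{c\,e^{-sw}}{A^4(w+\log A)},
$$

*where $c>0$ depends only on $s_0$.*

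PROOF. Put $V=v\wedge A$ and $M=EV^s$. We may assume $1<M\le2$. Let $\tilde P$ be the law under which the observations are i.i.d. with density $V^s/M$ with respect to $F$. Put $\xi_i=\log V_i$ and $Z_n=\sum_{i\le n}\xi_i$, so that $Z_n\le\log L_n(\lambda)$.

Apply $y\log y\ge y-1+c\min\{(y-1)^2,1\}$ with $y=V^s$, and note that $V^s\log^2V\le CA^2\min(u^2,1)$. This gives

$$
b:=\tilde E\xi_1\ge c\varphi(\lambda),\qquad \tilde E\xi_1^2\le CA^2\varphi(\lambda)\le CA^2b.
$$

Let $T$ be the first $n$ with $Z_n>w+1$. Since $\xi_i\le\log A$, Wald's identity gives $\tilde ET\le(w+1+\log A)/b$. Put $N=[c_1/(A^2b)]$. For a small constant $c_1$, Kolmogorov's inequality gives $\tilde P(\max_{k\le N}|Z_k|\le1)\ge1/2$.

By the strong Markov property, with $\tilde P$-probability at least $1/4$ we have $T\le2\tilde ET$ and $w<Z_n\le w+2+\log A$ for all $T\le n\le T+N$. Therefore some deterministic $n$ satisfies

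$$
\tilde P(w<Z_n\le w+2+\log A)\ge\frac{N+1}{4(2\tilde ET+N)}\ge\frac c{A^2(w+\log A)}.
$$

For this $n$,

$$
P\{\log L_n(\lambda)>w\}\ge M^n\tilde E(e^{-sZ_n};Z_n>w)\ge\frac{c\,e^{-sw}}{A^4(w+\log A)}.
$$

For each fixed $n$, $L_n(\lambda)\to1$ as $\lambda\to0$. So the chosen $n$ tends to infinity along the sequence. $\square$

PROOF OF THEOREM 1. (i) Fix $s<s_1<s_2<\kappa$ and put $\epsilon=(s_1-s)/3$. We may assume $w=x/2\ge1$. Let $h=w/n$, which we take sufficiently small, and put $Y_i=A_h'X_i$. By (4.1), $m_{s_1}\le1-c_2\varphi$ near zero. Lemmas 1 and 2, applied to each coordinate, give

$$
nE\min(|Y|^2,1)\le Cw,\qquad nP(|Y|>t)\le Cwt^{-s_2}\quad(t\ge1). \tag{4.2}
$$

They also give $n\varphi(A_h\lambda)\ge c|\lambda|^{s_2}w$ when $|\lambda|\ge1$ and $A_h\lambda$ is small. We can therefore fix $\rho\ge2$ so that, for small $h$,

$$
c_2n\varphi(A_h\lambda)\ge2w\qquad\text{for }\rho/2\le|\lambda|\le\rho.
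$$

By (4.2) we can then fix $R\ge1$ with $nE\{(1+\rho|Y|)^{s_1};|Y|>R\}\le\epsilon w$. Define

$$
\Lambda(\lambda)=\sum_{|Y_i|\le R}\log(1+\lambda'Y_i)_++\sum_{|Y_i|>R}\log(1+\rho|Y_i|).
$$

This function is concave. On $|\lambda|\le\rho$ it dominates $\log L_n(A_h\lambda)$ and satisfies

$$
Ee^{s_1\Lambda(\lambda)}\le\exp\{-c_2n\varphi(A_h\lambda)+\epsilon w\}. \tag{4.3}
$$

We also need a lower bound for $\Lambda$ near zero. For $|\lambda|\le1/(2R)$,

$$
0\ge m_{s_1}(A_h\lambda)-1\ge E\{s_1\lambda'Y-(\lambda'Y)^2;|Y|\le R\}-P(|Y|>R).
$$

Using this at $\pm\lambda$ together with (4.2), we get $n|E(\lambda'Y;|Y|\le R)|\le Cw$. Since $(1+y)^{-1}\le1-y+2y^2$ for $|y|\le1/2$, it follows that $Ee^{-\Lambda(\lambda)}\le e^{C_2w}$. Apply Markov's inequality at the $2d$ points $\pm e_k/(2R)$ and use concavity. Outside an event of probability at most $2de^{-w}$,

$$
\Lambda(\lambda)\ge-(C_2+1)w\qquad\text{for }|\lambda|\le r_0:=1/(2R\sqrt d). \tag{4.4}
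$$

Put $\tau=\min\{\epsilon/(C_2+1),1/4\}$, and let $\mathcal N$ be a fixed finite $\tau r_0$-net of the ball $|\lambda|\le\rho$. For each $\lambda$ in this ball, some $\tilde\lambda\in\mathcal N$ has the form $(1-\tau)\lambda+\tau\lambda_0$ with $|\lambda_0|\le r_0$. Under (4.4), $\Lambda(\tilde\lambda)\ge(1-\tau)\Lambda(\lambda)-\epsilon w$.

Suppose that (4.4) holds and $\log L_n(A_h\lambda)>w$ for some $\lambda$. If $|\lambda|\le\rho$, some net point has $\Lambda\ge(1-2\epsilon)w$. If $|\lambda|>\rho$, concavity gives a point of norm $\rho$ at which $\log L_n(A_h\,\cdot)\ge0$. Then some net point of norm at least $\rho/2$ has $\Lambda\ge-\epsilon w$. By (4.3),

$$
P(l_n>2w)\le2de^{-w}+|\mathcal N|\{e^{-(s_1-3\epsilon)w}+e^{-(2-2\epsilon)w}\}\le Ce^{-sw}.
$$

(ii) Here constants depend only on $s_0$. Suppose that $s\in[s_0,3/2]$, that $A$ is large, and that $E(v\wedge A)^s\le1$ near zero. Lemma 1 gives $E(v^s;v>A)\le CA^{-\beta}\varphi(\lambda)$. By (4.1), for $0<\tau\le s_0/2$,

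$$
m_{s-\tau}(\lambda)\le1-c\tau\varphi(\lambda)+CA^{-\beta}\varphi(\lambda).
$$

Hence $\kappa\ge s-C_3A^{-\beta}$.

For large $w$, take $A=w^{1/\beta}$ and $s=\max(\kappa,s_0)+2C_3/w$. The last inequality is then false, so the hypothesis of Lemma 3 holds. That lemma gives (ii).

(iii) Sufficiency follows from (i). For necessity, assume $p(x)\to0$ as $x\to\infty$. Write $\varphi=\varphi(\lambda)$, $u_i=\lambda'X_i$ and $b=E(u;|u|\le1/2)$. Use $\log(1+u)\ge u-u^2$ for $|u|\le1/2$, with the inequalities of Markov and Chebyshev, to get

$$
P\Big\{\max_{i\le n}|u_i|\le1/2,\ \log L_n(\lambda)\ge nb-2\Big\}\ge1-6n\varphi. \tag{4.5}
$$

If $b/\varphi\to\infty$ along a sequence $\lambda\to0$, we could choose $n\to\infty$ with $n\varphi\to0$ and $nb\to\infty$. This contradicts $p(x)\to0$. Since $b$ is odd in $\lambda$, we have $|b|\le K\varphi$ near zero for some $K$.

Next take $n=[1/(12\varphi)]$ and $t\ge1$. In a sample of size $n+1$, consider the events that $u_j>t$ and the other observations satisfy the event in (4.5). These events are disjoint, and each has probability at least $P(u>t)/2$. Applying this to $\pm\lambda$ gives

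$$
\limsup_{\lambda\to0}P(|u|>t)/\varphi\le48\,p(2\log t-2K-4).
$$

So for a large fixed $t$, we have $\varphi(\lambda/t^2)\le t^{-2}\varphi+P(|u|>t)\le\varphi/2$ near zero. By iteration, there is a $\gamma\in(0,1]$ such that, near zero,

$$
E(|u|^\gamma;|u|>1)\le C\varphi. \tag{4.6}
$$

Suppose now that $\kappa=0$. Then $m_{s_j}(\lambda_j)>1$ for some $s_j\to0$ and $\lambda_j\to0$, and we work along this sequence. Put $\zeta_s=(v^s-1)/s$, which increases with $s$. By (4.6) and $|b|\le K\varphi$,

$$
P(u\le-1)/s_j<E(\zeta_{s_j};u>-1)\le C\varphi.
$$

Hence $P(u\le-1)=o(\varphi)$, and $E(\zeta_\sigma;u>-1)>0$ eventually for each fixed $\sigma>0$.

For $\sigma\le\min(1/4,\gamma/2)$ and $u>-1$,

$$
\log(1+u/2)\ge\zeta_\sigma/2+c\min(u^2,1)-C\sigma v^\gamma I(u>1), \tag{4.7}
$$

with constants independent of $\sigma$. For $v\le2$, this holds because $\log\{(1+v)/2\}-2(v^{1/4}-1)$ has a unique, nondegenerate minimum on $[0,2]$, at $v=1$. For $v>2$, use $\zeta_\sigma\le\log v+\sigma v^\sigma\log^2v$ and $(1+v)/(2\sqrt v)\ge3/\sqrt8$.

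Take $\sigma$ small. By (4.6) and (4.7), the variable $\log(1+u/2)I(u>-1)$ has mean at least $c\varphi$ and second moment at most $C\varphi$. Let $n=[M/\varphi]$ with $M$ fixed. With probability tending to one, no $u_i$ is at most $-1$. Chebyshev's inequality applied to $\log L_n(\lambda_j/2)$ now gives $p(cM)\ge1-C/M$. Letting $M\to\infty$ yields a contradiction. $\square$

For Theorem 2 we need to know that a small Poisson component increases the rejection probability. The estimate must hold however small that component is.

LEMMA 4. *Given $c_0,C_0>0$, there are $z_1,c>0$, depending only on $d,c_0,C_0$, with the following property. Let $z\ge z_1$ and $0<\eta\le z^{-3/2}$. Let $\nu$ be a finite measure on $\{|y|\ge c_0\eta^8\}$ such that*

$$
\nu(|y|>t)\le C_0\eta\max(t^{-2},t^{-7/4})\quad(t>0),\qquad \nu(|y|\ge4/z)\ge c_0\eta z^2. \tag{4.8}
$$

*Let $\{y_i\}$ be a Poisson process with intensity $\nu$, independent of $G\sim N(0,I_d)$. Put*

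$$
R(\lambda)=\sum_i\log(1+\lambda'y_i)_+-\int\lambda'y\,d\nu,\qquad W(\lambda)=\lambda'G-|\lambda|^2/2+R(\lambda).
$$

*Then*

$$
P\Big\{\sup_{|\lambda|=z}W(\lambda)>z^2/2\Big\}\ge(1+c\eta z^2)P(\chi_d>z).
$$

PROOF. Put $t_0=1/(2z)$, $\Sigma=\int_{|y|\le t_0}yy'\,d\nu$ and $\Delta=\eta\log(1/\eta)$. Integrating the tail bound in (4.8) gives

$$
\operatorname{tr}\Sigma\le C\Delta,\qquad \int_{|y|\le t_0}|y|^3d\nu\le C\eta/z,\qquad \int_{|y|>t_0}(z|y|)^{3/2}d\nu\le C\eta z^2. \tag{4.9}
$$

Let $J=\sum_{|y_i|\le t_0}y_i-\int_{|y|\le t_0}y\,d\nu$ and $\Theta=(G+J)/|G+J|$. We bound $P\{W(z\Theta)>z^2/2\}$ from below.

Condition on the Poisson process and write $G+J=r\theta$ in polar coordinates. Put $\rho=R(z\theta)/z$; only finite values of $\rho$ contribute. Substitute $t=r-\theta'J+\rho$. The event becomes $t>z$, and

$$
|G|^2=(t-\rho)^2+|J_\perp|^2,
$$

where $\perp$ denotes the component orthogonal to $\theta$. Let $T$ have the law of $\chi_d$ given $\chi_d>z$, and define

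$$
f_\theta(j,\rho)=E\Big[\Big(1+\frac{\theta'j-\rho}T\Big)_+^{d-1}\exp\Big\{(T-z)\rho-\frac{\rho^2}2-\frac{|j_\perp|^2}2\Big\}\Big],
$$

with $y_+^0=I(y>0)$. Writing $d\theta$ for the uniform probability on the unit sphere, we obtain

$$
\frac{P\{W(z\Theta)>z^2/2\}}{P(\chi_d>z)}=\int E\{e^{R(z\theta)}f_\theta(J,\rho)\}\,d\theta=\int e^{\gamma(\theta)}E_\theta f_\theta(J,\rho)\,d\theta. \tag{4.10}
$$

In the last expression the Poisson process has intensity $\nu_\theta=(1+z\theta'y)_+\nu$ under $E_\theta$, and

$$
\gamma(\theta)=\int(-1-z\theta'y)_+\,d\nu\ge0.
$$

If $|y|\ge4/z$, then $z\theta'y\le-2$ for a fixed positive fraction of the directions $\theta$. So (4.8) gives

$$
\int\gamma(\theta)\,d\theta\ge c\eta z^2. \tag{4.11}
$$

It remains to estimate $E_\theta f_\theta(Z)$, where $Z=(J,\rho)$. Up to a constant vector, $Z$ is the Poisson sum of

$$
k(y)=\big(yI(|y|\le t_0),\ z^{-1}\log(1+z\theta'y)\big).
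$$

Put $\sigma=\theta'\Sigma\theta$. For $|y|\le t_0$, expand the logarithm. For $|y|>t_0$, use $(1+u)|\log(1+u)|^i\le C(1+|u|)^{3/2}$ for $u>-1$ and $i\le3$. By (4.9),

$$
\begin{aligned}
E_\theta Z&=(z\Sigma\theta,\ z\sigma/2)+O(\eta z),\\
\operatorname{Cov}_\theta Z&=\int_{|y|\le t_0}(y,\theta'y)(y,\theta'y)'\,d\nu+O(\eta),\\
\int|k|^3d\nu_\theta&\le C\eta/z.
\end{aligned}
$$

Since $\eta\le z^{-3/2}$, we have $z\Delta\to0$ uniformly as $z\to\infty$, and $(z\Delta)^2+\Delta^{3/2}\le C\eta z$. Hence $|E_\theta Z|^2\le C\eta z$. Rosenthal's inequality for Poisson sums gives

$$
E_\theta|Z|^3\le C\Big\{|E_\theta Z|^3+\Big(\int|k|^2d\nu_\theta\Big)^{3/2}+\int|k|^3d\nu_\theta\Big\}\le C\eta z.
$$

For large $z$, $Ee^{2(T-z)}\le C$. So the derivatives of $f_\theta$ of order at most three are uniformly bounded on the unit ball. Also $f_\theta\ge0$ everywhere. Consequently, for every $Z$, $f_\theta(Z)$ is at least its second-order Taylor polynomial at zero minus $C|Z|^3$.

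The constant term of this polynomial is 1, and its linear term is

$$
(d-1)E(T^{-1})(\theta'j-\rho)+E(T-z)\rho.
$$

On the subspace $\rho=\theta'j$, its quadratic term is $\{E(T-z)^2(\theta'j)^2-|j|^2\}/2$. Inserting the moments of $Z$ gives

$$
E_\theta f_\theta(Z)\ge1+\frac\sigma2E\Big\{\frac{(d-1)z}T+T(T-z)\Big\}-\frac12\operatorname{tr}\Sigma-C\eta z.
$$

Integrating the derivative of $(t-z)t^{d-1}e^{-t^2/2}$ over $(z,\infty)$ shows that the expectation on the right is exactly $d$. Since $\int\sigma\,d\theta=d^{-1}\operatorname{tr}\Sigma$, the terms involving $\Sigma$ cancel on averaging. Thus

$$
\int E_\theta f_\theta(Z)\,d\theta\ge1-C\eta z.
$$

Also $E_\theta f_\theta(Z)\ge1/2$ for every $\theta$ when $z$ is large. By $e^\gamma\ge1+\gamma$ and (4.11), the right-hand side of (4.10) is at least $1-C\eta z+c\eta z^2$. This proves the lemma for large $z_1$. $\square$

PROOF OF THEOREM 2. Put

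$$
\eta=\limsup_{\lambda\to0}P(|u|>1)/\varphi(\lambda)\in[0,1].
$$

Hahn and Klass (1980) proved that $F\in\mathrm{GDAN}$ if and only if $\eta=0$.

*Step 1: comparison of $\eta$ and $\kappa$.* Let $s\in[3/4,1]$ be admissible. The function $(1+u)_+^s+(1-u)_+^s-2$ has nonpositive expectation for small $\lambda$. It is at least $-C(1-s)\min(u^2,1)$ for $|u|\le2$, and at least $1/4$ for $|u|>2$. Hence $P(|u|>2)\le C(1-s)\varphi(\lambda)$. Replacing $\lambda$ by $2\lambda$ gives

$$
\eta\le C(1-\kappa), \tag{4.12}
$$

with $C$ absolute. This is trivially true when $\kappa\le3/4$.

Conversely, let $\eta<\eta'<1$. If $t\lambda$ is small, then for almost every such $t$,

$$
t\frac d{dt}\varphi(t\lambda)=2\{\varphi(t\lambda)-P(|tu|>1)\}\ge2(1-\eta')\varphi(t\lambda).
$$

Therefore, for small $\lambda$ and all $t\ge1$,

$$
\varphi(\lambda/t)\le t^{-2+2\eta'}\varphi(\lambda),\qquad P(|u|>t)\le\eta't^{-2+2\eta'}\varphi(\lambda). \tag{4.13}
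$$

If $\eta=0$, this gives $m_1(\lambda)-1=E(-1-u)_+=o(\varphi(\lambda))$. Then (4.1) with $s=1$ shows that every $s'<1$ is admissible. Together with (4.12), this proves the first assertion.

*Step 2: choice of sample sizes.* Assume that $\eta>0$ and $p(z_0^2)\le a$, where $z_0^2=x_a$. We derive a contradiction for large $z_0$. From now on all constants, including the lower bound on $z_0$, depend only on $d$.

Since $a\le Cz_0^de^{-z_0^2/2}$, Theorem 1(ii) with $s_0=1/2$ gives $1-\kappa\le Cz_0^{-2}\log z_0$. Put $z=z_0+\eta$ and $\epsilon=\eta^8$. By (4.12), $\eta\le z^{-3/2}$.

Choose $\lambda_j\to0$ with $P(|\lambda_j'X|>1)\ge\eta\varphi(\lambda_j)/2$. For a constant $M$ to be fixed below, put

$$
n=n_j=\lceil z^2/\{M\varphi(\lambda_j)\}\rceil,\qquad A=A_{1/n},\qquad Y=A'X.
$$

Use Lemma 2 and (4.13) with $\eta'=2\eta$, noting that $\epsilon^{4\eta}\ge1/2$. For large $j$ and $|\theta|=1$,

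$$
\begin{aligned}
ct^2\le n\varphi(tA\theta)&\le Ct^2&&(1\le t\le1/\epsilon),\\
nP(|Y|>t)&\le C\eta\max(t^{-2},t^{-7/4})&&(t\ge\epsilon).
\end{aligned} \tag{4.14}
$$

These constants do not depend on $M$. Since $n\varphi(\lambda_j)\le2z^2/M$, the first line and radial monotonicity give $|A^{-1}\lambda_j|\le Cz/\sqrt M$ once $z$ is large relative to $M$. Hence

$$
nP\{|Y|>\sqrt M/(Cz)\}\ge\eta z^2/(2M). \tag{4.15}
$$

Call an observation *small* if $|Y|\le\epsilon$ and *large* otherwise. Let $Y^\circ$ have the conditional law of a small observation. The difference

$$
\epsilon^2n\varphi(A\theta/\epsilon)-nE\{(\theta'Y)^2;|Y|\le\epsilon\}
$$

lies between 0 and $\epsilon^2nP(|Y|>\epsilon)\le C\eta$. By (4.14) and $EY=0$, we may pass to a subsequence along which

$$
nP(Y\in\cdot\,,|Y|>\epsilon)\to\nu\ \text{weakly},\qquad nEY^\circ\to-\int y\,d\nu,\qquad n\operatorname{Cov}Y^\circ\to\Sigma_0.
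$$

The eigenvalues of $\Sigma_0$ lie in an interval $[c,C]$ that does not depend on $M$.

Multiply all observations by $\Sigma_0^{-1/2}$, keeping their classification and the notation. This leaves $l_n$ unchanged, and now $\Sigma_0=I_d$ and $|Y^\circ|\le C\epsilon$. Fix $M$ large enough. Then (4.14) and (4.15) show that $\nu$ satisfies the conditions of Lemma 4.

*Step 3: reduction to Lemma 4.* The number $N$ of large observations is binomial with bounded mean, and these observations converge in distribution to a Poisson process with intensity $\nu$. We may take the small observations to be the first $n-N$ terms of an independent i.i.d. sequence $Y_i^\circ$. Since $Y^\circ\to0$ in probability, adding the remaining $N$ terms changes their sum and their sum of outer products by $o_p(1)$.

We use the following consequence of Zaitsev (1987), stated as Fact 2.2 in Einmahl and Mason (1997). Let $S$ be a sum of independent centered vectors in $\mathbb R^d$, each bounded in norm by $b$. For each $t>0$, one can couple $S$ with a centered normal vector $G$ of the same covariance so that $P(|S-G|>t)\le Ce^{-ct/b}$.

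Apply this with $t=\eta^4$, and apply Bernstein's inequality to the entries of $\sum Y_i^\circ Y_i^{\circ\prime}$. We obtain $G\sim N(0,I_d)$, independent of the large observations, such that

$$
\Big|\sum_{\rm small}Y_i+\int y\,d\nu-G\Big|\le2\eta^4,\qquad \Big\|\sum_{\rm small}Y_iY_i'-I_d\Big\|\le2\eta^4
$$

outside an event of probability at most $Ce^{-c/\eta^4}+o(1)$. Now use $\log(1+u)\ge u-u^2/2-|u|^3$ for $|u|\le1/2$. When the two bounds hold, for all $|\lambda|=z$,

$$
\sum_{\rm small}\log(1+\lambda'Y_i)\ge\lambda'G-\int\lambda'y\,d\nu-\frac{z^2}2-Cz^2\eta^4.
$$

Here $Cz^2\eta^4<z_0\eta<(z^2-z_0^2)/2$. For each value of $N$, the event in Lemma 4 is open in $G$ and the points. The portmanteau theorem and Lemma 4 therefore give

$$
p(z_0^2)\ge(1+c\eta z^2)P(\chi_d>z)-Ce^{-c/\eta^4}.
$$

The hazard rate of $\chi_d$ on $[z_0,z]$ is at most $Cz$, so $P(\chi_d>z)\ge(1-C\eta z)a$. Also $\eta^{-4}\ge z^6$, so the last term in the display is at most $\eta a$ for large $z$. Thus

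$$
p(z_0^2)\ge(1+c\eta z^2-C\eta z)a>a,
$$

which is the required contradiction. $\square$

PROOF OF THEOREM 3. Centering does not change $\alpha$ or $q$. If $\alpha\ge2$, then $F$ is in the normal domain of attraction, and Theorem 2 gives $\kappa=1$.

Let $1<\alpha<2$ and $0<s<1$. Put $H(x)=P(|X|>x)$ and $g(u)=(1+u)_+^s-1-su$. For $\lambda>0$,

$$
m_s(\lambda)-1=\int_0^\infty\{g'(t)P(X>t/\lambda)-g'(-t)P(X<-t/\lambda)\}\,dt.
$$

The function $g'$ is $O(|t|)$ at zero, is bounded at infinity, and has an integrable singularity at $-1$. For fixed $x_0$, the range $t\le\lambda x_0$ contributes $O(\lambda^2)=o(H(1/\lambda))$. On the remaining range, Potter's bounds for $H$ justify dominated convergence. So, as $\lambda\downarrow0$,

$$
m_s(\lambda)-1=D_+P(X>1/\lambda)+D_-P(X<-1/\lambda)+o(H(1/\lambda)).
$$

The beta integral and the reflection formula give

$$
\begin{aligned}
D_+&=\int_0^\infty g'(t)t^{-\alpha}dt=-\frac{s\Gamma(2-\alpha)\Gamma(\alpha-s)}{(\alpha-1)\Gamma(1-s)}=-D\sin\pi s,\\
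D_-&=-\int_0^\infty g'(-t)t^{-\alpha}dt=\frac{\Gamma(2-\alpha)\Gamma(1+s)}{(\alpha-1)\Gamma(1+s-\alpha)}=D\sin\pi(\alpha-s),
\end{aligned}
$$

where $D=\Gamma(2-\alpha)\Gamma(\alpha-s)\Gamma(1+s)/\{\pi(\alpha-1)\}>0$. For $\lambda<0$ the two tails are interchanged. With $\tau=\alpha/2-s$, we obtain

$$
\limsup_{\lambda\to0}\frac{m_s(\lambda)-1}{H(1/|\lambda|)}=D\Big\{\cos\frac{\pi\alpha}2\,\sin\pi\tau+q\sin\frac{\pi\alpha}2\,|\cos\pi\tau|\Big\}.
$$

For $|\tau|<1/2$, this is negative if $\tan\pi\tau>q|\tan(\pi\alpha/2)|$, and positive if the reverse strict inequality holds. The root lies in $[0,1-\alpha/2]$. Since the admissible exponents form an interval, (2.3) follows. $\square$

PROOF OF THEOREM 4. (i) Fix $s\in(0,\kappa)$, and take $C\ge1$ and $\varepsilon$ from Theorem 1(i). Let $x=(2/s)\log(C/a)$. If $\sqrt m\ge\max(x,1/\varepsilon)$, then $x\le\varepsilon m$ and so $q_m(a)\le x$. Hence

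$$
c(a)\le\max\{(2/s)\log(C/a),\ 1/\varepsilon\}<\infty. \tag{4.16}
$$

For $\sqrt n>c(a)$, the definition of $c(a)$ gives $q_n(a)\le c(a)$. That is,

$$
P\{l_n\le c(a)\}\ge1-a. \tag{4.17}
$$

So $c(a)\ge\inf\{x:p(x)\le a\}$. By Theorem 1(ii), this infimum is at least $(2/\kappa-o(1))\log(1/a)$. Together with (4.16), this proves the asymptotic equivalences.

Let $b\in(0,a)$. Evaluate the infimum defining $\hat c_n$ at $\mu=0$ and use Hoeffding's inequality:

$$
P\{\hat c_n>c(b)\}\le\sum_{m\le n^{2/3}}P\{\hat q_m(0)>q_m(b)\}\le n^{2/3}e^{-2[n^{1/3}](a-b)^2}\to0.
$$

For the lower bound, let $0\le x<c(a)$. Let $K_m=\{\mu:l_m(\mu)\le x\}$, which is a random compact set. There is an $m$ with $\sqrt m>x$ and $P(0\in K_m)<1-a$. By compactness, some closed ball $B$ of positive radius about 0 satisfies

$$
P(K_m\cap B\ne\emptyset)<1-a.
$$

Since $E|X|<\infty$, both $\bar X_k$ and $S_k/k$ tend to zero almost surely. By (2.4), there is therefore a $k$ with $\sqrt k>x$ and $P(K_k\not\subset B)<1-a$.

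Apply the law of large numbers to the blocks of the two fixed lengths $m$ and $k$. With probability tending to one, $\hat q_m(\mu)>x$ for all $\mu\in B$, and $\hat q_k(\mu)>x$ for all $\mu\notin B$. On this event $\hat c_n\ge x$. In particular $P\{\hat c_n+\delta\ge c(a)\}\to1$, and (4.17) gives the coverage statement.

(ii) By Theorem 1(iii), $p_\infty=\lim_{x\to\infty}p(x)>0$. For any $c_n=O_p(1)$,

$$
\limsup_nP(l_n>c_n)\ge p(x)-\limsup_nP(c_n>x),
$$

and the right-hand side tends to $p_\infty$ as $x\to\infty$. This proves the assertion for every $a<p_\infty$. $\square$
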